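\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{When Exactly the First Hitting Probabilities of Strongly Chaotic Systems Intersect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolding and Bunimovich proved that in a fair-dice-like system with $q$ symbols two different first hitting probability curves intersect exactly once. For words of length $k$, the first such intersection ends the short times interval. We find the exact length of this interval for all but finitely many pairs $(q,k)$. It is $2^k$ for the doubling map and $q^k+(q-1)/2$ for odd $q$. For even $q\ge4$ it is $q^k+q/2$ or $q^k+q/2-1$, according to an explicit quadratic inequality. We also locate every pairwise intersection, and the beginning of the long times interval, with a bounded error. We then extend the single intersection theorem to all mixing Markov measures: two different curves of long words which stay ordered during the first $Ck$ steps intersect exactly once. This condition cannot be omitted. Every non-uniform Bernoulli measure has two cylinders of equal length and measure whose curves intersect at least twice, and there can be infinitely many intersections.
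\end{abstract}

\section{Introduction}

The rate at which orbits of a chaotic map escape through a hole depends on the position of the hole as well as on its size. Bunimovich and Yurchenko \cite{BY} found that for the doubling map this dependence is visible at finite times. Their result was extended in \cite{B} to the fair-dice-like (FDL) systems, whose symbolic dynamics is a sequence of throws of a fair die with $q$ faces.

Bolding and Bunimovich \cite{BB} compared the probabilities of hitting two cylinders for the first time at the moment $n$. They proved that in an FDL-system the two resulting curves either coincide or intersect once. For the cylinders of a given length $k$, time therefore splits into three parts. There is a hierarchy of the curves on a short times interval, all intersections take place on an intermediate interval, and the reversed hierarchy holds afterwards. They bounded the length of the first interval from below by a linear function of $k$. They left two problems: to estimate this length better, and to treat systems with distortion, such as the skewed tent map.

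The best result on the first problem that we know of is due to Bunimovich and Kovalenko \cite{BK}. They found the moment of intersection of two curves up to a factor $1+o(1)$ as $k\to\infty$, which shows that the short times interval grows like $q^k$. They locate the intersection of the leading exponential terms with a relative error $O(kq^{4-k/3})$, so the absolute error is still exponentially large.

Here we determine the length of the short times interval exactly. For the doubling map and $k\ge9$, the hierarchy holds at the moments $0,1,\dots,2^k-1$ and fails at the moment $2^k$, the mean return time to the hole. For each pair of words we obtain the moment of intersection with an error bounded by an absolute constant. As in \cite{BK}, we compare the leading poles of two generating functions, a technique that goes back to Guibas and Odlyzko (see \cite{GO,JS}). The new step is to join the two autocorrelations by a segment. The intersection of the leading terms then becomes an exact average along this segment, and the cancellation between nearly equal autocorrelations causes no loss of precision.

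For systems with distortion, it is known that the tails of the hitting times of the states of a typical Markov chain are eventually ordered \cite{BaB}, and that the ordering of escape rates by periods breaks down for biased coins \cite{BCL}. Riis and Paterson \cite{RP} characterize the fair coin, among all coins, by stochastic comparability of its waiting times. We prove that for any mixing Markov measure, and long words, a single intersection can fail only if there is an intersection during the first $Ck$ steps. We also show that such failures occur for every non-uniform Bernoulli measure.

Section 2 contains the definitions and the results. In Section 3 we derive the averaging formula. Sections 4 and 5 deal with FDL-systems, one expansion being postponed to the appendix. Section 6 deals with systems with distortion, and Section 7 contains concluding remarks.

\section{Definitions and Main Results}

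Let $T$ be the shift on sequences over an alphabet of $q\ge2$ symbols, and let $\mu$ be an invariant measure. An FDL-system is the case of the uniform Bernoulli measure. The maps $x\mapsto qx \pmod 1$, the tent map and the baker's map are examples.

A word $w=w_1\dots w_k$ codes the cylinder $[w]$. We put
\[
\tau_w(x)=\min\{n\ge0:T^nx\in[w]\},\qquad P_w(n)=\mu(\tau_w=n).
\]
Let $b_i=1$ if the first $i$ letters of $w$ coincide with its last $i$ letters, and $b_i=0$ otherwise. If $b_i=1$ and $i<k$, then $i$ is called a \emph{border} and $k-i$ a \emph{period} of $w$. The autocorrelation $\cor(w)$ is the binary number $b_k\dots b_1$. A prime always marks a quantity belonging to a second word $w'$, and never a derivative.

In an FDL-system $P_w$ depends only on $\cor(w)$. We use the following result.

\begin{theoremA}[{\cite[Theorem 2.2]{BB}}]
Consider an FDL-system and words of the same length with $\cor(w)>\cor(w')$. There is an $N$ such that $P_w(n)\le P_{w'}(n)$ for $n<N$ and $P_w(n)>P_{w'}(n)$ for $n>N$.
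\end{theoremA}

For such a pair the moment of intersection is
\[
\nu(w,w')=\min\{n:P_w(n)>P_{w'}(n)\}.
\]
Let $\nu_-$ and $\nu_+$ be its minimum and maximum over all such pairs of length $k\ge2$. The short times interval consists of the $\nu_-$ moments $0,\dots,\nu_--1$, and the intermediate interval ends at $\nu_+$.

\begin{theorem}\label{short}
Consider an FDL-system, and let $k\ge2$ and $q^k\ge512$.
\begin{enumerate}
\item[(a)] If $q=2$, then $\nu_-=2^k$.
\item[(b)] If $q$ is odd, then $\nu_-=q^k+(q-1)/2$.
\item[(c)] If $q\ge4$ is even, then $\nu_-$ equals $q^k+q/2-1$ or $q^k+q/2$. Apart from finitely many pairs $(q,k)$, the larger value is taken if and only if $3(k-1)(k-q)>q^2$.
\end{enumerate}
\end{theorem}

The table in \cite[Section 6]{BB}, where time is counted to the end of the word, gives $2^k+k$ for $4\le k\le8$. So the formula in (a) also agrees with the computed values for these $k$.

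The mean of $\tau_w$ in an FDL-system is $m=\sum_i b_iq^i-k$. Put
\[
\Phi(x,y)=\frac{xy\log(x/y)}{x-y}.
\]

\begin{theorem}\label{pair}
Consider an FDL-system and words of length $k$ with $\cor(w)>\cor(w')$. Then
\begin{equation}\label{pairf}
\nu(w,w')=\Phi(m,m')+\frac{\sum_i(k-i)(b_i-b_i')q^i}{\sum_i(b_i-b'_i)q^i}+O(1),
\end{equation}
where the implied constant is absolute. For fixed $q$,
\begin{equation}\label{long}
\nu_+=\frac{q^{k+2}}{q-1}\log\Big(1+\frac1q\Big)-\Big((2q+1)\log\Big(1+\frac1q\Big)-1\Big)k+O(1).
\end{equation}
\end{theorem}

For the doubling map, the ratio of the lengths of the intermediate and the short intervals thus tends to $4\log\frac32-1=0.62\dots$. The computations in \cite{BB} had suggested the limit one.

We now allow distortion. The next theorem applies to all mixing piecewise linear Markov maps, and in particular to the skewed tent maps. The two cylinders may have different lengths and measures.

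\begin{theorem}\label{markov}
Let $\mu$ be a stationary Markov measure with a primitive transition matrix. There are integers $k_0$ and $C$, depending only on $\mu$, with the following property. Let $w,w'$ be words of positive measure with lengths between $k_0$ and $k$. Suppose that $P_w\not\equiv P_{w'}$ and
\begin{equation}\label{window}
P_w(n)\le P_{w'}(n)\qquad\text{for }0\le n\le Ck .
\end{equation}
Then there is an $N$ such that $P_w(n)\le P_{w'}(n)$ for all $n<N$, and $P_w(n)>P_{w'}(n)$ for all $n\ge N$.
\end{theorem}

\begin{corollary}\label{sep}
Let $\mu$ be a Bernoulli measure whose largest probability of a symbol is $\pi_{\max}$, and let $\epsilon>0$. For all large $k$, the conclusion of Theorem \ref{markov} holds for any two words of length $k$ with $\mu[w]\le(1-\pi_{\max}-\epsilon)\mu[w']$.
\end{corollary}

If $\mu$ is not uniform, the central limit theorem for $\log\mu[w]$ shows that two independent $\mu$-random words satisfy this inequality, in one order or the other, with probability tending to one. (Here we take $\epsilon<1-\pi_{\max}$.) So a single intersection remains typical. However, it is no longer universal.

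\begin{theorem}\label{neg}
\begin{enumerate}
\item[(a)] For every non-uniform Bernoulli measure with positive probabilities of symbols, there are two words of equal length and equal measure for which $P_w-P_{w'}$ changes sign at least twice.
\item[(b)] There is a Bernoulli measure on $\{0,1,2\}$ for which $P_{0110}-P_{1212}$ changes sign infinitely many times.
\end{enumerate}
\end{theorem}

\section{Some Results on Generating Functions}

We first recall a classical formula \cite{GO,JS}. Let $\mu$ be a Markov measure, $p=\mu[w]$, and $r_n=\mu([w]\cap T^{-n}[w])/p$. Decomposing $T^{-n}[w]$ according to the value of $\tau_w$ gives $p=\sum_{i\le n}P_w(i)r_{n-i}$. Hence
\begin{equation}\label{gf}
\sum_{n\ge0}P_w(n)z^n=\frac{p}{D(z)},\qquad D(z)=(1-z)\sum_{n\ge0}r_nz^n .
\end{equation}
For a Bernoulli measure this becomes
\begin{equation}\label{bern}
D(z)=(1-z)c(z)+pz^k,\qquad c(z)=\sum_{i=1}^k\frac{p\,b_i}{\mu[w_1\dots w_i]}z^{k-i},
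\end{equation}
and the mean of $\tau_w$ is $c(1)/p-k$.

From here to the end of Section 5 the system is FDL, $k\ge2$, $Q=q^k\ge512$, and $\cor(w)>\cor(w')$. Since $k\le\log_2Q$, we have
\begin{equation}\label{num}
\frac kQ\le\frac9{512},\qquad Q-2k\ge494,\qquad\frac{k-1}{Q-2k}<0.02,\qquad\frac{k(k-1)}{Q-3k}<0.15 .
\end{equation}
Write $Y=qt$, $R=R(t)=t/(1-t)$ and $\partial=t\,d/dt$, so that $\partial R=R(1+R)$. Define $t_*$ by $R(t_*)=Q-2k$. On $[t_*,1]$ we have $t>0.9979$ and $t^k>0.98$.

For $0\le s\le1$ put
\[
c_i=(1-s)b_i'+sb_i,\qquad K_s(t)=\sum_{i=1}^kc_iY^i,\qquad \beta_s=K_s(1)-Q .
\]
Let $\varepsilon_i=b_i-b_i'$, and let $j<k$ be the largest index with $\varepsilon_j\ne0$. Then $\varepsilon_j=1$. Put
\[
\delta(t)=K_1(t)-K_0(t)=\sum_{i\le j}\varepsilon_iY^i,\qquad \Delta=\delta(1),\qquad \iota=\frac{\partial\delta}{\delta}=j-\frac1\delta\sum_{i<j}(j-i)\varepsilon_iY^i .
\]

\begin{lemma}\label{ldelta}
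On $[t_*,1]$ we have $0.96\le\delta\le\Delta$ and $\iota>0$. If $q\ge3$, then $\delta\ge0.49Y^j$ and $\iota\le j+1.52$. If $q\ge3$ and $j=2$, then $\iota\le2.51$.
\end{lemma}

\begin{proof}
Clearly $\delta\ge\delta_j:=Y^j-\sum_{i=1}^{j-1}Y^i$. For $q=2$,
\begin{equation}\label{dj}
\delta_j=\frac Y{Y-1}\Big(1-\frac{Y^j}R\Big)\ge2\Big(1-\frac{Q/2}{Q-2k}\Big)\ge0.96 .
\end{equation}
For $q\ge3$ we have $Y\ge2.99$ and $\delta_j\ge Y^j(Y-2)/(Y-1)\ge0.49Y^j$. In both cases $\partial\delta\ge Y^j+(j-1)\delta_j>0$, so $\iota>0$ and $\delta\le\Delta$.

Since $\sum_{i<j}(j-i)Y^i\le Y^{j+1}/(Y-1)^2$, for $q\ge3$ we get $\iota-j\le Y/((Y-1)(Y-2))\le1.52$. If $j=2$, then $\iota-2\le1/(Y-1)\le0.51$.
\end{proof}

The function $K_s/R=\sum c_iq^it^{i-1}(1-t)$ has a negative derivative on $[t_*,1]$ and vanishes at $1$. It exceeds one at $t_*$, because $Qt_*^k\ge Q-kQ/(Q-2k+1)>Q-2k$. Therefore the equation
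\begin{equation}\label{root}
K_s(t)=R(t)
\end{equation}
has a unique root $t_s\in(t_*,1)$, which depends smoothly on $s$. Unless stated otherwise, all functions of $t$ are now evaluated at $t_s$. Note that $Q-2k<R<2Q$.

By \eqref{root} the numbers $c_iY^i/R$ form a probability distribution on $\{1,\dots,k\}$. Let $X$ have this distribution, with mean $\kappa$ and variance $V$. Put
\[
L=R+1-\kappa,\qquad \eta_1=\frac{\kappa(\kappa-1)-V}{L},\qquad \eta_2=K_s(1)-R-\kappa,\qquad\eta=\eta_1-\eta_2 .
\]
Then $Q-3k<L\le R$.

\begin{lemma}\label{leta}
We have $0\le k-\kappa\le\min\{2.02,\ (k-1)\beta_s/R\}$ and $0\le\eta_2\le\eta_1<0.15$.
\end{lemma}

\begin{proof}
The bound $(k-1)\beta_s/R$ follows from $k-\kappa=R^{-1}\sum_{i<k}(k-i)c_iY^i$. The probability that $X=k-l$ is at most $Y^{-l}$. Hence
\[
k-\kappa\le \frac Y{(Y-1)^2},\qquad V\le \frac{Y(Y+1)}{(Y-1)^3}.
\]
These two bounds are at most $2.02$ and $6.1$ if $q=2$ (then $k\ge9$), at most $0.76$ and $1.52$ if $q\ge3$, and at most $0.17$ and $0.22$ if $k\le3$ (then $q\ge8$). In every case $V\le\kappa(\kappa-1)/4$. Therefore $0.75\,\kappa(\kappa-1)/R\le\eta_1<0.15$.

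Next, $K_s(1)=R\,\mathbb E\,t^{-X}=R\,\mathbb E(1+1/R)^X$. Taylor's formula gives
\[
0\le\eta_2\le\frac{t^{-k}\,\mathbb E\,X(X-1)}{2R}\le\frac{0.64\,\kappa(\kappa-1)}R .\qedhere
\]
\end{proof}

Let $u=\log t_s$, and denote the derivative in $s$ by a dot. Differentiating \eqref{root} gives $\delta+\kappa R\dot u=R(1+R)\dot u$, that is,
\[
\dot u=\frac{\delta}{RL}>0 .
\]
We write $\av{\cdot}$ for the average over $s\in[0,1]$ with density proportional to $\dot u$.

\begin{proposition}\label{main}
Let
\begin{equation}\label{nstar}
n^*=Q+\av{\beta_s-(k-\kappa)-\iota+\eta}.
\end{equation}
Let $n\ge Q/2$ be an integer. If $n\le n^*-Q^{-2}$, then $\nu(w,w')>n$. If $n\ge n^*+Q^{-2}$, then $\nu(w,w')\le n$.
\end{proposition}

\begin{proof}
We first isolate the leading term of $P_w$. Here $c(z)=\sum b_i(z/q)^{k-i}$. Let $|z|\le6/5$, so that $|z/q|\le0.6$. As in \cite{BK}, we distinguish two cases. If $b_{k-1}=1$, then all $b_i=1$ and $|c|\ge0.64/1.6$. Otherwise $|c|\ge1-0.36/0.4=0.1$.

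On the circle $|z|=6/5$ we thus have $|(1-z)c|\ge0.02$, whereas $|pz^k|\le1.2^9/512<0.0101$. So $|D|\ge0.0099$ on this circle, and by Rouch\'e's theorem $D$ has exactly one zero inside. Since
\[
D(z)=pz^k\big(1+(1-z)K_1(1/z)\big),
\]
this zero is $1/t_1$. The derivative of the last factor at the zero is $-R+\kappa t_1=-t_1L$, with $s=1$. The residue theorem gives
\[
\big|P_w(n)-t_1^{\,n+k}/L\big|\le102\,Q^{-1}(6/5)^{-n}.
\]
The relative error is at most $210\cdot1.19^{-n}$. The same holds for $w'$, with $s=0$.

Next we follow $t_s^{\,n+k}/L$ along the segment. From $\kappa=\partial K_s/K_s$ we obtain
\[
\dot\kappa=V\dot u+\frac{\partial\delta-\kappa\delta}R=\big(V+(\iota-\kappa)L\big)\dot u .
\]
Also $R(1+R)=L^2+(2\kappa-1)L+\kappa(\kappa-1)$. Therefore $\dot L/L=\theta\dot u$, where
\begin{equation}\label{theta}
\theta=R+2\kappa+\eta_1-\iota=k+Q+\beta_s-(k-\kappa)-\iota+\eta .
\end{equation}
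In particular $n^*=\av\theta-k$. Integrating $(n+k-\theta)\dot u$ over $s$, we get for $n\ge Q/2$
\[
\Big|\log\frac{P_w(n)}{P_{w'}(n)}-(n-n^*)\int_0^1\dot u\,ds\Big|\le900\cdot1.19^{-Q/2}<\frac1{5Q^4}.
\]
By Lemma \ref{ldelta}, $\dot u\ge1/(5Q^2)$. So if $|n-n^*|\ge Q^{-2}$, then $P_w(n)-P_{w'}(n)$ is nonzero and has the sign of $n-n^*$. If it is negative, Theorem A shows that the difference is nonpositive at all earlier moments.
\end{proof}

\begin{lemma}\label{ls}
We have $\av s\ge\frac12-\frac{\Delta}{5Q}$. If $\iota\le R$ for all $s$, then $\av s\le\frac12$.
\end{lemma}

\begin{proof}
By \eqref{theta},
\begin{equation}\label{dens}
\frac{d}{ds}\log\dot u=(\iota-1-R-\theta)\dot u=-\frac{\delta}{RL}\,(1+2R+2\kappa+\eta_1-2\iota).
\end{equation}
This is negative if $\iota\le R$, which gives the second claim. It is always at least $-\gamma$, where $\gamma=2.2\Delta/Q$, by Lemma \ref{ldelta} and \eqref{num}. Thus the density is $e^{-\gamma s}$ times a nondecreasing function. Its mean is at least the mean of the density proportional to $e^{-\gamma s}$, which is $1/\gamma-1/(e^\gamma-1)\ge1/2-\gamma/12$.
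\end{proof}

Since $\beta_s=\beta_1-(1-s)\Delta$ and $k-\kappa\le0.02\beta_s$, we obtain
\begin{equation}\label{crude}
n^*-Q\ge0.98\Big(\beta_1-\frac\Delta2-\frac{\Delta^2}{5Q}\Big)-\max_s\iota .
\end{equation}
We will also use that $\max\{q^j,\Delta\}\le\beta_1<Q/(q-1)$.

\section{A Proof of Theorem 2.1}

It may help to say first which pairs intersect earliest. In \eqref{nstar} the borders enter with opposite signs through $\beta_s$ and $\iota$. For $q\ge3$ the first contribution dominates, and the earliest pair is the one with the shortest borders. For $q=2$ the identity $2^j-(2+\dots+2^{j-1})=2$ makes $\delta$ small and $\iota$ large. The two contributions then almost cancel, and the earliest intersection is found among words with borders of length about $k/2$.

\subsection*{The case $q\ge3$}

Call the pair \emph{minimal} if $w$ has only the border $1$ and $w'$ has no borders. Such pairs exist: take $w=01^{k-2}0$ and $w'=01^{k-1}$.

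Consider first a pair which is not minimal. Since $\Delta\le\beta_1<Q/2$, inequality \eqref{crude} gives $n^*-Q\ge0.392\beta_1-\max\iota$. If $j=1$, then $\iota=1$, and the words have a common border, so $\beta_1\ge q^2$. Thus for $j\le2$ the lower bound is at least $0.392q^2-2.51$. For $j\ge3$ it is at least $0.392q^j-j-1.52$. Both numbers exceed $(q-1)/2$. Proposition \ref{main} yields
\begin{equation}\label{others}
\nu(w,w')\ge Q+\lfloor q/2\rfloor .
\end{equation}

For the minimal pair $\iota=1$, $\beta_s=sq$ and $\Delta=q$. Hence
\begin{equation}\label{minimal}
n^*-(Q+q/2-1)=q\av{s-\tfrac12}-\av{k-\kappa}+\av\eta .
\end{equation}
As $q^2\le Q$, the first term lies in $[-0.2,0]$ by Lemma \ref{ls}. Further,
\[
0\le\av{k-\kappa}\le\frac{(k-1)q}{2(Q-2k)}\le\frac{k-1}{1.92\sqrt Q}<0.19,\qquad 0\le\av\eta<0.15 .
\]
So $n^*$ is within $0.4$ of $Q+q/2-1$. For odd $q$ this gives $\nu(w,w')=Q+(q-1)/2$, and (b) follows. For even $q$ it gives the two possible values in (c), and by \eqref{others} the minimal pair realizes $\nu_-$.

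To decide between the two values we use the expansion
\begin{equation}\label{exp}
n^*-(Q+q/2-1)=\frac{3(k-1)(k-q)-q^2}{6Q}+\frac{16k^3-24k^2q+q^3}{12Q^2}+O\Big(\frac{(k+q)^2}{Q^2}\Big),
\end{equation}
which is proved in the appendix with an absolute implied constant. Let $Q\to\infty$.

If $k\le3$, the first numerator is at most $-q^2$, and the first term dominates. If $k\ge4$, then $(k+q)^3=o(Q)$, so the first term dominates whenever its integer numerator is nonzero. If this numerator is zero, then $q<k\le4q/3$ and hence $q\to\infty$. In that case
\[
16k^3-24k^2q+q^3=q^3-8k^2(3q-2k)<-q^3,
\]
so the second term is negative and dominates the error.

In every case the right side of \eqref{exp} eventually exceeds $Q^{-2}$ in absolute value. It is positive exactly when $3(k-1)(k-q)>q^2$. Proposition \ref{main} now gives (c).

\subsection*{The case $q=2$}

Here $k\ge9$. By Proposition \ref{main} it suffices to prove the two lemmas below. We have
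\[
\delta=\delta_j+\sum_{i<j}(1+\varepsilon_i)Y^i,\qquad \Delta=2+\sum_{i<j}(1+\varepsilon_i)2^i .
\]
So either $\Delta\ge4$ and $j\ge2$, or $\Delta=2$ and $\varepsilon_i=-1$ for all $i<j$.

In the second case $\delta=\delta_j$. Moreover $2j\le k$, since otherwise $2(k-j)$ would be a period of $w$ and $2j-k<j$ would be a border of $w$. Writing $J=Y^j$ and differentiating the identity in \eqref{dj}, we get
\begin{equation}\label{iota}
\iota=J+\frac{J(J+1-j)}{R-J}-\frac1{Y-1}\qquad(\Delta=2).
\end{equation}

\begin{lemma}
For every pair, $n^*\ge Q-1+Q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\Delta\ge4$. Then $\delta\ge0.96+0.98(\Delta-2)\ge0.97(\Delta-1)$. Also $\sum_{i<j}(j-i)2^i=2^{j+1}-2j-2$. By \eqref{crude},
\[
n^*-Q\ge f(\Delta):=0.98\big(\max\{2^j,\Delta\}-a\Delta\big)-j-\frac{2^{j+1}-2j-2}{0.97(\Delta-1)} .
\]
Here we may take $a=0.7$ for $j\ge4$, and $a=0.51$ for $j\le3$, when $\Delta\le14$. The function $f$ is concave on $[4,2^j]$ and increasing afterwards, so it is enough to bound it from below at two points:
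\[
\begin{array}{c|cccc}
 & j=2 & j=3 & j=4 & j\ge5\\ \hline
f(4) & -0.77 & 0 & 1 & 0.29\cdot2^j-j-2.75\\
f(2^j) & -0.77 & -0.34 & -0.81 & 0.29\cdot2^j-j-2.1
\end{array}
\]
The entries of the last column are positive. Hence $n^*\ge Q-0.81$.

Now let $\Delta=2$, and let $g=\beta_1-2^j$ be the contribution of the common borders. By Lemma \ref{ls}, $\av{\beta_s}\ge g+2^j-1-0.8/Q$. Also $R=K_1-(1-s)\delta\ge Y^k+J-2$ and $1/(Y-1)\ge1$. From \eqref{nstar} and \eqref{iota},
\begin{equation}\label{two}
n^*-Q\ge g-\frac{0.8}Q+\av{(2^j-J)-(k-\kappa)-\frac{J(J+1-j)}{Y^k-2}} .
\end{equation}
The term $2^j-J$ is nonnegative. There are three cases.

If $g>0$, then $g\ge2^{j+1}\ge4$ and $k-\kappa\le0.03g$. The last fraction is below $1.01$, because $J^2\le Y^k$. So $n^*>Q$.

If $g=0$ and $2j<k$, then $k-\kappa\le(k-1)2^{(k-1)/2}/(Q-2k)<0.26$. The fraction is at most $Y^{k-1}/(Y^k-2)<0.51$. So $n^*>Q-0.78$.

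Finally let $g=0$ and $2j=k$. Then $j\ge5$, $J>31$ and $R\ge Y^k=J^2$. We have
\[
2^j-J=J\big((1+1/R)^j-1\big)\ge jJ/R .
\]
Using $\sum_{i<j}Y^i\le J$ and $\sum_{i<j}(j-i)Y^i\le2.02J$, we also get
\[
R(k-\kappa)=sjJ+(1-s)\sum_{i<j}(2j-i)Y^i\le(j+2.02)J .
\]
Therefore $(2^j-J)-(k-\kappa)\ge-2.02/J$. The fraction in \eqref{two} is at most $1-(j-1)/J+2/J^2$. Altogether,
\[
n^*-Q+1\ge\av{\frac{j-3.02}J-\frac2{J^2}}-\frac{0.8}Q\ge\frac{1.9}{2^j}-\frac{0.8}{4^j}\ge Q^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}
There is a pair with $n^*\le Q-0.08$.
\end{lemma}

\begin{proof}
Let $j=\lfloor k/2\rfloor\ge4$ and
\[
w=0^{j-1}1^{k-2j+1}0^{j-1}1,\qquad w'=0^{j-1}1^{k-2j+2}0^{j-1}.
\]
The only border of $w$ is $j$, and the borders of $w'$ are $1,\dots,j-1$. Thus $\Delta=2$ and $Y^k-2\le R-J\le Y^k$. By \eqref{iota}, $\iota\le J+1.01\le R$, so Lemma \ref{ls} gives $\av{\beta_s}\le2^j-1$. Hence
\[
n^*-Q\le0.15+\av{(2^j-J)+\Big(\frac1{Y-1}-1\Big)-\frac{J^2}{Y^k}\Big(1-\frac{j-1}J\Big)} .
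\]
Here $2^j-J\le j2^j/(Q-2k)<0.16$ and $1/(Y-1)-1<0.006$. Also $J^2/Y^k\ge1/2$ and $(j-1)/J<0.2$. So $n^*-Q\le0.15+0.16+0.006-0.4<-0.08$.
\end{proof}

This completes the proof of Theorem \ref{short}.

\section{A Proof of Theorem 2.2}

We may assume $Q\ge512$, since only finitely many cases remain. Section 4 shows that $n^*\ge Q-1$ for every pair. So $|\nu(w,w')-n^*|\le2$ by Proposition \ref{main}. By \eqref{theta} and Lemma \ref{leta},
\[
n^*=\av R+k-\av\iota+O(1).
\]

Since $du=dR/(R(1+R))$, the number $\av R$ is the mean of $R$ over $[R(t_0),R(t_1)]$ with weight $1/(R(1+R))$. The mean with weight $1/R^2$ is $\Phi(R(t_1),R(t_0))$. The two weights differ by a factor $1+O(1/Q)$, so the two means differ by $O(1)$. By Lemma \ref{leta}, $R(t_1)=m+O(1)$ and $R(t_0)=m'+O(1)$. The function $\Phi$ is smooth and homogeneous of degree one, so its gradient is bounded on $[Q/2,2Q]^2$. Therefore $\av R=\Phi(m,m')+O(1)$.

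The second term of \eqref{pairf} is $k-\iota(1)$. It remains to show that $\iota$ varies by $O(1)$ on $[t_*,1]$. On this interval
\[
\partial\iota=\frac1\delta\sum_{i<j}(j-i)^2\varepsilon_iY^i-(j-\iota)^2=O\big(Y^{2j}/\delta^2\big),
\]
and $|\log t_*|=O(1/Q)$. So we need $Y^{2j}/\delta^2=O(Q)$. This follows from Lemma \ref{ldelta} if $q\ge3$, and also if $q=2$ and $j<k/2+1$.

Let $q=2$ and $j\ge k/2+1$. We use the theorem of Fine and Wilf \cite{FW}: a word of length at least $a+b-\gcd(a,b)$ with periods $a$ and $b$ has the period $\gcd(a,b)$. If $\varepsilon_{j-1}=\varepsilon_{j-2}=-1$, then $w'$ has the periods $k-j+1$ and $k-j+2$. It is then constant, which contradicts $b'_j=0$. Hence $\delta\ge\delta_j+Y^{j-2}\ge Y^{j-2}$, and \eqref{pairf} follows.

Now fix $q$ and let $k\to\infty$. Put $x=q/(q-1)$ and $y=q^2/(q^2-1)$. The two largest autocorrelations belong to $000\dots$ and $0101\dots$. For this pair $j=k-1$ and
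\[
m=xQ-k+O(1),\qquad m'=yQ-k+O(1),\qquad \iota(1)=k+O(1).
\]
So its moment of intersection is $Q\Phi(x,y)-k(\Phi_x+\Phi_y)(x,y)+O(1)$. This is the right side of \eqref{long}, because
\[
\Phi(x,y)=\frac{q^2}{q-1}\log\Big(1+\frac1q\Big),\qquad \Phi_x+\Phi_y=\frac{x+y}{x-y}\log\frac xy-1=(2q+1)\log\Big(1+\frac1q\Big)-1 .
\]

For any other pair of autocorrelations, $w'$ has neither the period $1$ nor the period $2$. Then $m\le xQ$ and $m'\le\tilde yQ$, where $\tilde y=1+1/(q^3-q^2)<y$. The function $\Phi$ is strictly increasing in each variable, since $1/\Phi$ is the logarithmic mean of the reciprocals of its arguments. As $\iota(1)>0$, such a pair intersects no later than $Q\Phi(x,\tilde y)+k+O(1)$, which is earlier for large $k$. This proves \eqref{long}.

\section{Proofs of the Results for Systems with Distortion}

Let $\Pi$ be the transition matrix and $\pi$ the stationary vector. Since $\Pi$ is primitive and $q\ge2$, there is a $\gamma<1$ with two properties. All eigenvalues of $\Pi$ other than $1$ have modulus less than $\gamma$, and the product of the transition probabilities along any path of $n$ steps is $O(\gamma^n)$. Fix $\rho\in(1,1/\gamma)$. Implied constants in this section depend only on $\mu$.

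\begin{lemma}\label{lfac}
Let $w$ have positive measure and length $k\ge k_0$, with $k_0$ large. Then $D(z)=(1-tz)E(z)$, where $E$ is holomorphic and $|E|\asymp1$ on $|z|\le\rho$. The number $t$ is real, $1-t\asymp p$, and $|1-tz|\asymp1$ on $|z|=\rho$. In particular $1/\rho<t<1$.
\end{lemma}

\begin{proof}
For $n\ge k$ we have
\[
r_n=p\,\Pi^{n-k+1}(w_k,w_1)/\pi(w_1)=p\big(1+O(\gamma^{n-k})\big),
\]
and $p=O(\gamma^k)$. For $0<n<k$, the number $r_n$ is the product of the last $n$ transition probabilities in $w$ if $n$ is a period, and zero otherwise.

If the least period $l$ is at most $k/2$, put $\alpha=r_l$. By the theorem of Fine and Wilf, the periods up to $k/2$ are the multiples of $l$, and $r_{il}=\alpha^i$ for them. Since $\alpha$ is the weight of a closed path, which can be repeated, $\alpha\le\gamma^l$. If there is no period up to $k/2$, put $\alpha=0$ and $l=1$. In both cases $D$ is holomorphic on $|z|\le\rho$, and there
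\begin{equation}\label{approx}
D(z)=\frac{1-z}{1-\alpha z^l}+O\big((\gamma\rho)^{k/2}\big),\qquad|\alpha z^l|\le\gamma\rho<1 .
\end{equation}

By Rouch\'e's theorem, for large $k$ the function $D$ has exactly one zero $1/t$ in the disc. This zero is real, and it tends to $1$ as $k\to\infty$, uniformly in $w$. The quotient $E$ has no zeros, and $|E|\asymp1$ on the circle and hence on the disc. Finally $E(0)=1$, so $E(1)>0$, and $p=D(1)=(1-t)E(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
Put
\[
d_n=P_{w'}(n)-P_w(n),\qquad d(z)=\sum d_nz^n,\qquad\sigma=\sum_{n<k+q}|d_n| .
\]
The first step is an error estimate proportional to $\sigma$. This is what allows the two curves to be arbitrarily close.

The polynomial $\chi(z)=\det(I-z\Pi)/(1-z)$ has no zeros in $|z|\le\rho$. By the formula for $r_n$ and Cramer's rule, $\chi D$ and $\chi D'$ are polynomials of degree less than $k+q$. Hence so is $\chi W$, where
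\[
W=p'D-pD'=d\cdot DD' .
\]
The Taylor coefficients of $\chi DD'$ are bounded, so all coefficients of $\chi W$ are $O(\sigma)$. It follows that $\sigma>0$, since the curves are different, and that $W=O(\sigma\rho^k)$ on $|z|=\rho$.

The sequence $y_n=d_n-t'd_{n-1}$ has the generating function $W/((1-tz)EE')$. Its only possible pole in the disc is the simple pole $1/t$. Therefore, for some real $A$,
\begin{equation}\label{yn}
y_n=At^n+O(\sigma\rho^{k-n}).
\end{equation}

Let $M=Ck\ge k+q$. Since $\sum d_n=0$, assumption \eqref{window} gives $\sum_{n>M}d_n\le-\sigma$ and $d_M\ge0$. Hence
\[
\sum_{n>M}y_n=(1-t')\sum_{n>M}d_n-t'd_M\le-(1-t')\sigma .
\]
Summing \eqref{yn} over $n>M$, we find $At^{M+1}\le-(1-t)(1-t')\sigma+O(\sigma\rho^{k-M})$. Since $t>1/\rho$, substituting this back into \eqref{yn} gives
\[
y_n\le\sigma t^{\,n-M-1}\big(-(1-t)(1-t')+O(\rho^{k-M})\big)\qquad(n>M).
\]

Now $(1-t)(1-t')\asymp pp'\ge a^{2k}$, where $a$ is the smallest positive entry of $\Pi$ and $\pi$. So if $C$ is large enough, then $y_n<0$, that is, $d_n<t'd_{n-1}$, for all $n>M$. Some $d_n$ is negative, because $\sum d_n=0$ and $\sigma>0$. The first such $n$ exceeds $M$, and all later terms are negative too.
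\end{proof}

\begin{proof}[Proof of Corollary \ref{sep}]
Apply \eqref{approx} to $w'$ on the circle $|z|=1-1/k$. There $1/D'$ differs from $(1-\alpha z^l)/(1-z)$ by $O(k^2(\gamma\rho)^{k/2})$. Cauchy's estimate gives $P_{w'}(n)\ge p'(1-\alpha-o(1))$ uniformly for $n\le Ck$. Since $\alpha\le\pi_{\max}$ and $P_w(n)\le p<p'$, Theorem \ref{markov} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(a)]
Label two symbols so that $\pi_0>\pi_1$, and choose $l\ge3$ with $\pi_1^{l-2}<\pi_0^{l-1}$. Let
\[
w=0^l\,1^{2l-3}\,0^l\,1,\qquad w'=0\,1^{l-1}\,0^{2l-1}\,1^{l-1}.
\]
Both words have length $k=4l-2$ and contain $2l$ zeros, so they have the same measure $p$. The only period of $w$ is $h=k-l-1$, and the only period of $w'$ is $h+1$. By the choice of $l$,
\[
r_h=\frac p{\pi_0^l\pi_1}<\frac p{\pi_0\pi_1^{l-1}}=r'_{h+1}.
\]

With $d_n=P_{w'}(n)-P_w(n)$, formula \eqref{gf} gives
\[
d_n=0\ \ (n<h),\qquad d_h=pr_h>0,\qquad d_{h+1}=p(r_h-r'_{h+1})<0 .
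\]
By the formula for the mean, $\sum(n-h)d_n=\sum nd_n=(r'_{h+1}-r_h)/p>0$. So $d_n>0$ for some $n>h+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(b)]
We choose the measure so that the leading terms of the two curves coincide. For $v>0$ put
\[
\lambda=1+\frac{v^2}{1+v},\qquad\xi=\sqrt{1+v/3},\qquad \pi_0=\frac{3v}{2\lambda},\quad\pi_1=\frac2{3\lambda\xi},\quad\pi_2=\frac{3v\xi}{2\lambda}.
\]
The sum $\pi_0+\pi_1+\pi_2$ tends to $2/3$ as $v\to0$ and exceeds $1.01$ at $v=1/8$. Fix $v\in(0,1/8)$ for which it equals one. Let $\omega=\pi_1\pi_2=v/\lambda^2<1/8$.

For $w=0110$ and $w'=1212$ we have $p=\omega^2/\xi^2$ and $p'=\omega^2$. By \eqref{bern},
\[
D=1-z+\pi_0\pi_1^2z^3\big(1-(1-\pi_0)z\big),\qquad D'=(1-z)(1+\omega z^2)+\omega^2z^4 .
\]
Then $D'(\lambda)=0$, and
\[
\frac Dp-\frac{D'}{p'}=(1-z)\Big(\frac{\lambda^2}{3\omega}-\frac{z^2}\omega+\frac{z^3}{\pi_0}\Big)=\frac{(1-z)(z-\lambda)^2(z+\lambda/2)}{\pi_0}.
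\]
So $D(\lambda)=0$ as well, and the generating function of $P_{w'}-P_w$ is
\begin{equation}\label{dex}
d(z)=\frac{pp'}{\pi_0}\cdot\frac{(1-z)(z-\lambda)^2(z+\lambda/2)}{D(z)D'(z)} .
\end{equation}

The polynomial $D$ is positive on $[0,1]$ and negative for $z\ge1/(1-\pi_0)$. In between, its derivative is at most $-1+3\pi_0/(1-\pi_0)^2<0$, since $\pi_0<3/16$. So $\lambda$ is its only positive root, and it is simple.

The equation $D'=0$ reads $z-1=(\omega z^2)^2/(1+\omega z^2)$. For $z>0$ the derivative of the right side is less than $2\omega z$. So $\lambda$ is the only root of $D'$ in $(0,1/(2\omega)]$, and it is simple. Hence $d$ has no pole in this interval.

The quartic $D'$ has no roots $z\le0$, so it has another real root $\lambda_2>1/(2\omega)$. The product of its remaining two roots is
\[
\frac1{\omega^2\lambda\lambda_2}<\frac2\omega<\frac1{4\omega^2}.
\]
One of these roots has modulus less than $1/(2\omega)$, and it is therefore not real. By \eqref{dex} it is a pole of $d$.

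Thus the radius of convergence of $d$ is finite and is not itself a singular point. By Pringsheim's theorem \cite[Theorem IV.6]{FS}, this is impossible for a series whose coefficients are eventually nonnegative or eventually nonpositive.
\end{proof}

\section{Concluding Remarks}

In an FDL-system the initial hierarchy lasts for the mean return time $q^k$ plus a correction of at most $q/2$ steps. Our proof does not cover the finitely many cases with $q^k<512$, and we have not computed the exceptional set in Theorem \ref{short}(c). Some restriction is needed: for $q=2$ and $k=2,3$, a direct count gives $\nu_-=2^k+1$.

Theorems A and \ref{neg}(a) show that the single intersection property for all cylinders of equal length characterizes the fair die among Bernoulli measures. For long words and any mixing Markov measure, Theorem \ref{markov} gives a sufficient condition which involves only the first $Ck$ values of the two curves. We do not know whether infinitely many intersections can occur with two symbols, or whether Theorem \ref{markov} holds for all Gibbs measures.

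\section*{Appendix. The Expansion for the Minimal Pair}

We prove \eqref{exp}. Put $h=k+q$, so that $h^2=O(Q)$. The sign $\doteq$ denotes equality up to $O(h^2/Q^2)$. For the minimal pair $\delta=Y=q(1+O(1/Q))$, and Lemma \ref{leta} gives
\[
R=Q+sq-k+O(1),\qquad L=Q+sq-2k+O(1).
\]
The variable $X$ equals $1$ with probability
\[
\varphi=\frac{sY}R=\frac{sq}Q\Big(1+\frac{k-sq}Q+O(1/Q)\Big),
\]
and equals $k$ otherwise. So $k-\kappa=(k-1)\varphi$ and $V=(k-1)^2\varphi(1-\varphi)$. Therefore
\begin{align*}
k-\kappa&\doteq\frac{(k-1)sq}Q+\frac{ksq(k-sq)}{Q^2},\\
\eta_1&\doteq\frac{k(k-1)}Q+\frac{k^2(2k-4sq)}{Q^2},\\
\eta_2&\doteq(1-\varphi)\Big(\binom k2\frac1R+\binom k3\frac1{R^2}\Big)\doteq\frac{k(k-1)}{2Q}+\frac{k^2(2k/3-sq)}{Q^2}.
\end{align*}

By \eqref{dens},
\[
\frac d{ds}\log\dot u=-\frac{2q}Q\Big(1+\frac{3k-sq}Q+O(1/Q)\Big).
\]
With $x=s-1/2$, this means that, up to an additive constant,
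\[
\log\dot u=-\Big(\frac{2q}Q+\frac{6kq-q^2}{Q^2}\Big)x+\frac{q^2x^2}{Q^2}+O(q/Q^2).
\]
Expand the exponential, and note that the terms even in $x$ do not contribute to $\int x\,\dot u\,dx$. We obtain
\[
\av s=\frac12-\frac q{6Q}-\frac{6kq-q^2}{12Q^2}+O(q/Q^2),\qquad\av{s^2}=\frac13+O(q/Q).
\]
The three terms in \eqref{minimal} are thus
\begin{align*}
q\av{s-\tfrac12}&\doteq-\frac{q^2}{6Q}-\frac{6kq^2-q^3}{12Q^2},\\
-\av{k-\kappa}&\doteq-\frac{(k-1)q}{2Q}-\frac{k^2q-kq^2}{2Q^2},\\
\av\eta&\doteq\frac{k(k-1)}{2Q}+\frac{8k^3-9k^2q}{6Q^2}.
\end{align*}
Their sum is \eqref{exp}.

\end{document}
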